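# Optimal complexity bounds for ordered-data tree automata and two-variable logic on data trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tan introduced ordered-data tree automata and proved that their non-emptiness problem is in 3-NExpTime. We prove that it is NP-complete, even with Presburger constraints on each data class and on the whole tree. We also prove that two-variable logic on unranked data trees, with child, next sibling and data equality, is NExpTime-complete. The previous upper bounds for this logic were 3-NExpTime on trees and 2-NExpTime on words. The main step shows that every model can be rearranged, without changing the contents of any data class, so that polynomially many sets of values certify all inequalities between neighbouring nodes.

## 1. Introduction

A *data tree* is a finite, non-empty, ordered, unranked tree in which each node has a label from a finite alphabet and a *value* in $\mathbb N$. We write $E_\downarrow$ and $E_\to$ for the child and next-sibling relations, and $\sim$ and $\prec$ for equality and order of values. A *data word* is a data tree in which each node has at most one child.

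### Previous results

Bojańczyk, Muscholl, Schwentick and Segoufin [1] proved that satisfiability of $\exists\mathrm{MSO}^2(E_\downarrow,E_\to,\sim)$ is in 3-NExpTime. For data words, Niewerth and Schwentick [11] obtained 2-NExpTime. The known lower bound in both cases is NExpTime.

Tan [14] introduced *ordered-data tree automata* (ODTA), which capture this logic and can also use the order on values. His main algorithmic theorem puts non-emptiness in 3-NExpTime, against an NP lower bound. He obtained an NP upper bound only for *weak* ODTA, which lack the equality test between neighbouring nodes.

On words, Kara, Schwentick and Tan [10], building on [2], put non-emptiness of *weak data automata* in 2-NExpTime and left the exact complexity open. Despite their name, these automata do compare neighbouring positions.

To our knowledge these are the best previous bounds. We close all four gaps.

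| Problem | Previous upper bound | This paper |
|---|---|---|
| Non-emptiness of ODTA | 3-NExpTime [14] | NP-complete |
| Non-emptiness of weak data automata | 2-NExpTime [10] | NP-complete |
| $\exists\mathrm{MSO}^2(E_\downarrow,E_\to,\sim)$ on data trees | 3-NExpTime [1] | NExpTime-complete |
| $\exists\mathrm{MSO}^2(+1,\sim)$ on data words | 2-NExpTime [11] | NExpTime-complete |

### New results

**Theorem 1.** Non-emptiness of ODTA is NP-complete. A non-empty ODTA of size $n$ accepts a tree with at most $2^{\mathrm{poly}(n)}$ nodes. Non-emptiness of weak data automata is also NP-complete.

**Theorem 2.** Satisfiability over data trees is NExpTime-complete for sentences
$$\exists X_1\cdots\exists X_k\,(\varphi\wedge\psi),\qquad \varphi\in\mathrm{FO}^2(E_\downarrow,E_\to,\sim),\quad \psi\in\mathrm{FO}^2(\sim,\prec),$$
where both conjuncts may use equality, the labels and the unary predicates $X_i$. The same holds over data words, and in both cases also without $\psi$. A satisfiable sentence of size $n$ has a model with at most $2^{2^{\mathrm{poly}(n)}}$ nodes.

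The upper bounds are the new part. Both follow from a polynomial-size description of the possible contents of the data classes (Theorem 3).

### Method and credit

The difficulty lies in the requirements that neighbouring nodes have *different* values. A set $B$ of values certifies $a\ne b$ if $a\in B$ and $b\notin B$. We rearrange a model until polynomially many sets certify all required inequalities (Sections 3 and 4). The remaining conditions are Presburger conditions on single classes and on their sum (Section 5).

Zones and cut-and-paste arguments on data trees come from [1]. Counting data classes in Presburger arithmetic comes from [2, 14]. Lemma 5 is a form of the Euler-type argument of [4, 15], and Lemma 11 is due to Piskac and Kuncak [12]; we include proofs of both. The dimension count in Lemma 9 follows the pattern of the skew Bollobás theorem [6]. Marking a few representatives of each type, as in Section 7, is done in [1, 10]. Parikh images over infinite alphabets were studied for one-register automata and grammars in [9].

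## 2. Definitions and general statements

An *EP formula* is an existential Presburger formula over $\mathbb N$ with constants in binary. Satisfiability of EP formulas is in NP, and a satisfiable formula has a solution of polynomial bit length [7].

A *class* of a data tree is a non-empty set consisting of all nodes with a given value. Let $Q$ be the label set. The *class vector* $x_d\in\mathbb N^Q$ counts the nodes of each label that have value $d$. The *census* of the tree is the family $(x_d)_{d\in D}$, where $D$ is the set of values that occur.

A *local system* $\mathcal L$ consists of a finite set $Q$, subsets $\mathit{Root},\mathit{Leaf},\mathit{First},\mathit{Last}$ of $Q$, and relations $V_=,V_{\ne},H_=,H_{\ne}\subseteq Q^2$. A data tree over $Q$ is *valid* if the following hold.

- The root, the leaves, the first children and the last children have labels in the respective subsets.
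- The labels of a parent and its child form a pair in $V_=$ if their values are equal, and in $V_{\ne}$ otherwise.
- The labels of a node and its next sibling form a pair in $H_=$ if their values are equal, and in $H_{\ne}$ otherwise.

**Theorem 3.** From a local system one can compute in polynomial time EP formulas $\alpha(x,y)$ and $\beta(y)$ with the following property. A finite family $(x_d)_{d\in D}$ of non-zero vectors is the census of a valid data tree if and only if there are vectors $y_d$ such that
$$\alpha(x_d,y_d)\ \text{ for all } d\in D,\qquad\text{and}\qquad \beta\Big(\sum_{d\in D}y_d\Big).$$

A *Presburger ODTA* is a triple $(\mathcal L,\mathcal M,\gamma)$. Here $\mathcal L$ is a local system, $\mathcal M$ is a nondeterministic finite automaton (NFA) whose transitions are labelled by EP formulas over $\mathbb N^Q$, and $\gamma$ is an EP formula over $\mathbb N^Q$. It accepts a valid tree with values $d_1<\dots<d_k$ if

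- $\mathcal M$ has an accepting path labelled $\theta_1,\dots,\theta_k$ such that $\theta_i(x_{d_i})$ holds for all $i$, and
- $\gamma(\sum_i x_{d_i})$ holds.

**Theorem 4.** Non-emptiness of Presburger ODTA is in NP. A non-empty Presburger ODTA of size $n$ accepts a tree with at most $2^{\mathrm{poly}(n)}$ nodes.

## 3. Rewiring trees

Consider a finite family of *pieces*. Each piece has finitely many *sockets*. Some pieces are *sources*, and every other piece has exactly one *plug*. Sockets and plugs have types.

A *wiring* is a type-preserving bijection between sockets and plugs. Each matched pair is an edge, directed from the piece with the socket to the piece with the plug. Sources have in-degree 0 and all other pieces have in-degree 1. Hence each connected component either is a tree rooted at a source, or has no source and exactly one cycle (possibly a loop).

To *switch* two edges of the same type is to exchange their plugs. We use the following fact.

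> **(S)** If $e$ lies on a cycle and $f$ lies in another component, then switching $e$ and $f$ merges the two components and reduces the number of cycles by one.

Indeed, deleting $e$ turns its component into a tree, and the switch inserts that tree into the edge $f$.

**Lemma 5.** An acyclic wiring exists if and only if

1. each type has as many sockets as plugs, and
2. the types can be given ranks in $\mathbb N$ so that every type that occurs has a socket on a source, or on a piece whose plug has smaller rank.

*Proof.* Given an acyclic wiring, rank each type by the least depth of an edge of that type.

Conversely, assume 1 and 2. Take a wiring with the fewest cycles, and suppose it has at least one. Among such wirings, choose one with a cycle edge $e$ of least possible rank. By condition 2 there is an edge $f$ of the same type leaving a piece $P$ that is a source or has a plug of smaller rank. By the choice of $e$, the piece $P$ is on no cycle, so neither is $f$.

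By (S) and minimality, $e$ and $f$ lie in the same component. Deleting $e$ turns this component into a tree rooted at the piece with the plug of $e$. In that tree, the paths from the root to $P$ and to the socket of $e$ both avoid $f$. After switching $e$ and $f$, the component is therefore still connected, and its cycle passes through $P$. The edge entering $P$ has smaller rank than $e$, a contradiction. ∎

For a given list of kinds of pieces, conditions 1 and 2 form an EP formula of polynomial size in their multiplicities.

In the rest of this section there is only one type. Fix $r\ge1$. Each socket carries a value, and each plug carries a set of at most $r$ values. For an edge $e$, let $u(e)$ be the value on its socket and $L(e)$ the set on its plug. A wiring is *proper* if $u(e)\notin L(e)$ for all $e$. A colouring $h$ of $\mathbb N$ *separates* $e$ if $h(u(e))\notin h(L(e))$. It separates a wiring if it separates every edge.

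**Lemma 6.** If there is a proper wiring, then some wiring is separated by a colouring with at most $(r+1)(r+3)$ colours.

*Proof.* A proper wiring is separated by any colouring that is injective on the finitely many values that occur. Choose a wiring and a separating colouring $h$ with the least number $k$ of colours. Put $m=r+3$ and suppose $k>(r+1)m$.

Let $w_i$ be the number of sockets of colour $i$. Number the colours so that $w_1\ge\dots\ge w_k$, and put $w=w_m$. For each $i\le m$, choose $w$ edges with socket colour $i$. Call these $mw$ edges *reserve edges*.

Say that $e$ *meets* the colours in $h(L(e))$. Each edge meets at most $r$ colours, so fewer than $rm$ colours are met by more than $w$ reserve edges. Since $k-m\ge rm+1$, there are distinct colours $a,b>m$, each met by at most $w$ reserve edges.

Call an edge *bad* if its socket has one of the colours $a,b$ and it meets the other. There are at most $w_a+w_b\le 2w$ bad edges, and none is a reserve edge. A bad edge $e$ meets at most $r-1$ of the colours $1,\dots,m$. So at least
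$$mw-(r-1)w-2w=2w$$
reserve edges $f$ satisfy $h(u(f))\notin h(L(e))$ and meet neither $a$ nor $b$. Greedily choose distinct such partners for the bad edges, and switch each bad edge with its partner.

All edges are now separated, even after $a$ and $b$ are identified. This contradicts the minimality of $k$. ∎

The next lemma obtains a similar bound while keeping the wiring a tree.

**Lemma 7.** If there is a proper wiring that is a tree, then some wiring that is a tree is separated by a colouring with at most $(r+3)^3$ colours.

*Proof.* Put $c=(r+1)(r+3)$ and $s=c+r$. If fewer than $s$ values occur on sockets, keep the wiring, give each of those values a private colour, and give all other values one further colour.

Otherwise, list the edges by non-decreasing depth. Let $g_1,\dots,g_s$ be the first $s$ edges whose socket value has not appeared earlier in the list. Put
$$Z=\bigcup_{i\le s}\big(\{u(g_i)\}\cup L(g_i)\big).$$
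Every edge on the path from the root to any $g_i$ has its socket value in $Z$. Call a socket *movable* if its value is not in $Z$.

Apply Lemma 6 to the movable sockets and the plugs attached to them, leaving the other edges unchanged. Then give each value in $Z$ a new private colour. The resulting wiring has these properties:

- All edges are separated, and the movable sockets use at most $c$ colours.
- All $g_i$ lie in the component of the root, because the paths leading to them are unchanged.
- Every cycle uses a movable socket, because the original wiring was acyclic.

While two different cycles use movable sockets of the same colour, switch the two corresponding edges. This preserves the three properties and, by (S), reduces the number of cycles. In the end at most $c$ cycles remain.

We remove these one at a time. On a remaining cycle, choose an edge $e$ with a movable socket. Choose an edge $g_i$, not used before, with $u(g_i)\notin L(e)$. This is possible because at most $c-1$ of the $g_i$ have been used and at most $r$ are excluded by $L(e)$. Switch $e$ and $g_i$.

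Both new edges are separated. For one, $u(g_i)\notin L(e)$ and $u(g_i)$ has a private colour. For the other, $u(e)\notin Z$ and $L(g_i)\subseteq Z$. By (S), the cycle disappears and its component joins that of the root, which still contains all unused $g_j$.

The result is a tree, and the number of colours is at most
$$c+(r+1)s=(r+1)(r^2+6r+6)\le(r+3)^3.\qquad∎$$

We apply Lemma 7 to a set $E$ of edges of a rooted tree by taking as pieces the components left after cutting $E$. Edges outside $E$ are not affected.

## 4. Certifying the inequalities

### 4.1 A grammar

Fix a local system. Let $\vdash$ and $\dashv$ be new symbols. Add to both $H_=$ and $H_{\ne}$ the pairs $(\vdash,q)$ for $q\in\mathit{First}$ and $(q,\dashv)$ for $q\in\mathit{Last}$.

We define a grammar with the following nonterminals, where $p,q\in Q$:

- the start symbol $S$, and the symbols $T_q$;
- $F_{p,s}$, where $s\in\{\vdash,\dashv\}$ or $(p,s)\in V_=$;
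- $R^\kappa_{p,q,t}$, where $\kappa\in\{\downarrow,=,\ne\}$, $(p,q)\in V_{\ne}$ and $t\in Q\cup\{\dashv\}$.

The productions are all instances of the following in which every symbol exists. Here $T_\vdash$ denotes the empty word, and $\bowtie$ is $=$ or $\ne$.

$$
\begin{array}{ll}
S\to T_q & q\in \mathit{Root}\\
T_q\to\varepsilon & q\in\mathit{Leaf}\\
T_q\to F_{q,\vdash}\\
F_{p,s}\to T_s\,F_{p,t} & (s,t)\in H_=\\
F_{p,s}\to T_s\,R^{\downarrow}_{p,q,t}\,F_{p,t} & (s,q)\in H_{\ne}\\
F_{p,\dashv}\to\varepsilon\\
R^\kappa_{p,q,t}\to T_q\,R^{\bowtie}_{p,q',t} & (q,q')\in H_{\bowtie}\\
R^\kappa_{p,q,t}\to T_q & (q,t)\in H_{\ne}
\end{array}
$$

Symbols of the forms $T$, $F$ and $R^=$ are *bound*. Symbols of the forms $S$, $R^\downarrow$ and $R^{\ne}$ are *free*.

In a derivation tree, a *run* is a maximal downward path of $R$-nodes. Its first node is its only $R^\downarrow$-node, and the parent of that node is the *owner* of the run. A *break* is an edge entering an $R^{\ne}$-node. Its *type* is the nonterminal of that node.

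A *data derivation* is a complete derivation tree from $S$, with a value at each node, such that:

- **(D1)** each bound node has the value of its parent;
- **(D2)** the two ends of each break have different values;
- **(D3)** no node of a run has the value of the run's owner.

Under (D1), every value in the derivation occurs at some $T$-node. The census of a derivation counts the $T_q$-nodes with each value.

**Lemma 8.** Valid data trees and data derivations have the same censuses.

*Proof.* Given a valid tree, represent each $q$-node by a $T_q$-node with the same value. Let $v$ be a non-leaf with label $p$. Call a child of $v$ a *home child* if it has the value of $v$.

Cut the sequence of children of $v$ just before each home child. Each part consists of a home child with some label $s$ (or, for the first part, the marker $s={\vdash}$), followed by a possibly empty block of other children. Generate this part from $F_{p,s}$, taking $t$ to be the label of the next home child, or $\dashv$ if there is none. A non-empty block is generated by a run. Give the $F$-nodes the value of $v$, each $R$-node the value of its $T$-child, and $S$ the value of the root. Validity provides the side conditions of the productions, and (D1)–(D3) hold.

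Conversely, take a data derivation. Keep only its $T$-nodes, with the inherited ancestor relation and left-to-right order. A child produced by an $F$-node has its parent's value by (D1). A child produced by an $R$-node has a different value by (D1) and (D3). This also determines whether consecutive siblings have equal values, unless both are produced by $R$-nodes. In that case they come from the same run, and (D1) and (D2) show that the superscript gives the correct comparison. The side conditions now give validity. ∎

Let $n$ be the number of nonterminals, and put $r=3n+1$. A *rearrangement* of a data derivation is a data derivation on the same nodes, each with the same nonterminal and value. It has the same census.

### 4.2 Almost all runs can be made short

**Lemma 9.** Every data derivation has a rearrangement in which at most $8nr$ runs contain more than $r$ distinct values.

*Proof.* We move parts of long runs into a small number of other runs.

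*Removing a segment.* Suppose a run has more than $3n$ breaks. Four of its first $3n+1$ breaks have the same type. We claim that two of these four, with (upper, lower) values $(a,b)$ and $(a',b')$, satisfy
$$a\ne b'\quad\text{and}\quad a'\ne b.\tag{1}$$
If two of them share their upper value or their lower value, (1) follows from (D2). Otherwise, fix one of them, $(a,b)$. At most one of the other three has $b'=a$, and at most one has $a'=b$. This proves the claim.

Let $e$ and $f$ be these two breaks, with $e$ above $f$ and with values $(a,b)$ and $(a',b')$ respectively. The *segment* between them consists of the part of the run from the lower end of $e$ to the upper end of $f$, together with the subtrees at the $T$-children of that part. We record four things about it:

- its *type*, the common type of $e$ and $f$;
- its first value $x=b$ and last value $y=a'$, which differ by (1);
- its *sign*, positive if $x<y$ and negative otherwise;
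- the set $C$ of values on its part of the run, which has at most $3n$ elements.

We can remove the segment by attaching the lower end of $f$ to the upper end of $e$. As $a\ne b'$, what remains is a data derivation.

*Inserting segments.* A *site* is a break together with a sign. Let $(a,b)$ be the values of the break, and let $o$ be the value of the owner of its run. The site *accepts* a segment if their types and signs agree and
$$o\notin C,\qquad a\ne x,\qquad b\ne y.\tag{2}$$

Any finite family of accepted segments can be inserted together between the two ends of the break. For positive sign, order them by non-increasing first value, so that consecutive segments satisfy $y_i>x_i\ge x_{i+1}$. For negative sign, order them by non-decreasing first value, so that $y_i<x_i\le x_{i+1}$. Thus (D2) holds between consecutive segments. Condition (2) gives (D2) at both ends, and it gives (D3).

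*The procedure.* Initially there are no sites. Process the runs by non-decreasing original depth of their first nodes. While the current run has more than $3n$ breaks, find a segment as above and do the following.

- If an existing site accepts the segment, remove it and insert it at its sorted position among the segments at that site. The site keeps its recorded values $o,a,b$.
- Otherwise, leave the segment in place and make its upper break $e$ a new site, with the sign of the segment. Then go on to the next run. By (1), (D2) and (D3), the new site accepts this segment.

Each removal shortens the current run, so the procedure terminates.

Until a run is processed, the subtree at its first node is unchanged and contains no processed run. This holds by induction, since each step changes edges only in the current run and in an already processed run. All sites lie in processed runs. So a segment never contains the site to which it is moved, and every step yields a data derivation.

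At the end, each run without a site has at most $3n$ breaks, and hence at most $r$ values.

*Counting sites.* Fix a type and a sign. Let $(o_j,a_j,b_j)$, for $j=1,\dots,k$, be the corresponding sites in order of creation. Let $(C_j,x_j,y_j)$ describe the segment that caused the creation of site $j$. Define real polynomials
$$P_j(O,A,B)=(A-x_j)(B-y_j)\prod_{z\in C_j}(O-z).$$
Site $j$ accepts this segment and the earlier sites do not. Hence $P_j(o_j,a_j,b_j)\ne0$, and $P_j(o_i,a_i,b_i)=0$ for $i<j$. So the $P_j$ are linearly independent. They have degree at most 1 in $A$, at most 1 in $B$, and at most $3n$ in $O$. Therefore $k\le4r$. Summing over types and signs gives at most $8nr$ sites. ∎

### 4.3 Polynomially many sets suffice

Put $K_0=8nr+n(r+3)^3$ and $K=(1+64n)K_0$.

**Proposition 10.** Every data derivation has a rearrangement for which there are sets $B_1,\dots,B_K\subseteq\mathbb N$ such that:

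1. for each run, some $B_i$ contains the value of the owner and no value of the run;
2. for each break, some $B_j$ contains the upper value but not the lower value.

*Proof.* Apply Lemma 9. For each run with more than $r$ values, take the singleton containing its owner's value.

Next, treat each nonterminal $X$ of the form $R^\downarrow$ in turn. Cut the edges entering those runs that start with $X$ and have at most $r$ values. Put the owner's value on each socket, and the run's set of values on each plug. This wiring is proper by (D3). Apply Lemma 7 and add its colour classes to our list of sets.

The result is a derivation tree, since all cut edges enter the same nonterminal. The runs themselves are unchanged. The only runs whose owners change are the selected ones, and these now satisfy condition 1, hence (D3). After all $X$ have been treated, at most $K_0$ sets give condition 1 for every run.

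For each run, choose an index $i\le K_0$ that witnesses condition 1, and write it permanently on every node of the run. Then:

> $(*)$ All nodes of a run have the same index $i$. Their values lie outside $B_i$, and the owner's value lies in $B_i$.

Now treat in turn each pair $(X,i)$, where $X$ has the form $R^{\ne}$ and $i\le K_0$. Cut the breaks of type $X$ whose ends have index $i$. Put the upper value on each socket, and the singleton of the lower value on each plug. Apply Lemma 7 with parameter 1, and add its at most 64 colour classes to the list.

The result is a derivation tree in which the rewired breaks satisfy condition 2. Runs may be recombined. However, every new edge joins two nodes with the same index, and each $R^\downarrow$-node keeps its parent. So $(*)$ is preserved, and with it condition 1 and (D3). Other breaks and edges entering bound nodes are untouched.

In total we use at most $K_0+64nK_0=K$ sets. ∎

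## 5. Proof of Theorem 3

### Decorating the grammar

Replace each $R^\downarrow$- or $R^=$-symbol $X$ by the symbols $(X,i)$, and each $R^{\ne}$-symbol $X$ by the symbols $(X,i,j)$, where $1\le i,j\le K$. Decorated symbols are bound or free as before. Decorate the productions in all ways in which an $R$-child of an $R$-node has the same first index as its parent. The decorated grammar has polynomial size.

For a decorated production $\pi$, define two sets of indices.

- $\mathrm{Out}(\pi)$ consists of the indices that decorate its left side.
- $\mathrm{In}(\pi)$ contains $i$ if a symbol $(R^\downarrow,i)$ occurs on its right side, and $j$ if a symbol $(R^{\ne},i,j)$ occurs there.

Productions $\pi$ and $\pi'$, possibly equal, *clash* if $\mathrm{In}(\pi)\cap\mathrm{Out}(\pi')\ne\emptyset$. A decorated derivation with values is *good* if it satisfies (D1) and no two productions used at the same value clash.

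**Claim.** Good derivations and valid data trees have the same censuses.

Given a valid tree, apply Lemma 8 and Proposition 10. Decorate each run with its witness $i$, and the lower end of each break with its witness $j$. If $\pi$ is used at value $d$, then $d\in B_k$ for all $k\in\mathrm{In}(\pi)$, and $d\notin B_k$ for all $k\in\mathrm{Out}(\pi)$. So there is no clash.

Conversely, in a good derivation the productions at the two ends of a break clash. So do the productions at the owner of a run and at any node of that run. These nodes therefore have different values, which gives (D2) and (D3). Lemma 8 now proves the claim.

### The formulas

Cut a good derivation at all edges entering free nodes. Call the resulting components *zones*. By (D1), each zone has a single value. We tag every node with the free symbol at the top of its zone.

Accordingly, let $y$ have a coordinate $y(A,\pi)$ for each free decorated symbol $A$ and each decorated production $\pi$ whose left side is bound or equal to $A$.

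The formula $\alpha(x,y)$ states the following.

- **(A1)** For each $q$, the number $x(q)$ is the sum of the $y(A,\pi)$ in which $\pi$ has left side $T_q$.
- **(A2)** If $\pi$ and $\pi'$ clash, then $y(A,\pi)=0$ or $y(A',\pi')=0$, for all $A,A'$.
- **(A3)** For each $A$, the family with $y(A,\pi)$ copies of each $\pi$ has an acyclic wiring. Here $\pi$ is a source if its left side is free, and otherwise has a plug whose type is its left side. It has one socket of the corresponding type for each bound symbol on its right side.

For free symbols $A$ and $B$, let $\mathrm{top}(A)$ be the sum of the $y(A,\pi)$ in which $\pi$ has left side $A$. Let
$$\mathrm{out}(A,B)=\sum_\pi y(A,\pi)\cdot(\text{number of occurrences of }B\text{ on the right side of }\pi).$$
The formula $\beta(y)$ states the following.

- **(B1)** $\mathrm{top}(S)=1$, and $\mathrm{top}(B)=\sum_A\mathrm{out}(A,B)$ for all $B\ne S$.
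- **(B2)** The free symbols can be ranked so that, whenever $B\ne S$ and $\mathrm{top}(B)>0$, some $A$ of smaller rank has $\mathrm{out}(A,B)>0$.

Both are EP formulas computable in polynomial time. For (A3) this follows from Lemma 5.

### Correctness

Given a good derivation, let $y_d(A,\pi)$ count the nodes with value $d$ and tag $A$ that use $\pi$. Conditions (A1) and (A2) are immediate. The zones with value $d$ and top $A$ witness (A3). The sum of the $y_d$ satisfies (B1). It satisfies (B2) when each free symbol is ranked by the least depth at which it occurs.

Conversely, suppose that vectors $y_d$ satisfy the formulas. For each $d$ and $A$, use (A3) to assemble the productions counted by $y_d(A,\cdot)$ into trees. Each of these trees has top symbol $A$, and exactly the free symbols on its right sides remain unexpanded. Give all its nodes the value $d$.

Now regard these trees as pieces. The unique one with top $S$ is the source. Each other one has a plug typed by its top symbol. The unexpanded free symbols are the sockets. By (B1), (B2) and Lemma 5, these pieces have an acyclic wiring. Since there is only one source, the wiring is a single derivation tree.

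This derivation satisfies (D1) by construction. It is good by (A2), and it has census $(x_d)_{d\in D}$ by (A1). The claim completes the proof. ∎

## 6. The automata

**Lemma 11** (Piskac and Kuncak [12]). Given EP formulas $\Phi(v)$ and $\Psi(v)$, deciding whether some finite sum of solutions of $\Phi$ satisfies $\Psi$ is in NP. If such a sum exists, then one exists whose value has polynomial bit length.

*Proof.* Treat the quantified variables of $\Phi$ as extra coordinates that $\Psi$ ignores. Then $\Phi$ is a Boolean combination of linear inequalities over $\mathbb N^k$. Each solution $v$ determines a system $Av\ge c$ that fixes the truth values of all atoms as they are at $v$. We use two published facts.

- Every solution of $Av\ge c$ in $\mathbb N^k$ is a *base* $b\in\mathbb N^k$ with $Ab\ge c$, plus a sum of *periods* $p\in\mathbb N^k$ with $Ap\ge0$. All entries of the bases and periods can be bounded by a number $W$ whose bit length is polynomial in the size of the system [7, 13].
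- A non-negative integer combination of vectors in $\{0,\dots,W\}^k$ is also such a combination of at most $t=\lceil2k\log_2(4kW)\rceil$ of those vectors [3].

Given a sum of solutions, decompose each summand by the first fact. By the second fact, the total of all periods can be written using at most $t$ of them. For each retained period, set aside the base of one summand in which it occurred, using each summand's base at most once. Apply the second fact again to the total of the remaining bases. The sum now has the form
$$\sum_i\Big(b_i+\sum_{j\in J_i}\mu_jp_j\Big)+\sum_l\lambda_l\,b'_l,$$
with at most $3t$ vectors. Every $b_i$ and $b'_l$ satisfies $\Phi$, and each $p_j$ with $j\in J_i$ is a period of the system of $b_i$.

Conversely, any expression of this form is a sum of solutions of $\Phi$, for all $\lambda_l,\mu_j\in\mathbb N$. So it suffices to guess and check the vectors, substitute the expression into $\Psi$, and solve the resulting EP formula in $\lambda$ and $\mu$. This also gives the size bound. ∎

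### Proof of Theorem 4

Let $\Delta$ be the set of transitions of $\mathcal M$. For $t\in\Delta$, let $\theta_t$ be its label and $e_t\in\mathbb N^\Delta$ its unit vector.

There is a polynomial-size EP formula $\mathrm{Path}(z)$ stating that $z\in\mathbb N^\Delta$ counts the transitions of an accepting path. To obtain it, apply Lemma 5 with states as types and transitions as pieces, adding one source for an initial state and one piece without sockets for a final state. Put
$$\Phi(x,y,z)\;=\;x\ne0\ \wedge\ \alpha(x,y)\ \wedge\ \bigvee_{t\in\Delta}\big(z=e_t\wedge\theta_t(x)\big),$$
$$\Psi(x,y,z)\;=\;\gamma(x)\wedge\beta(y)\wedge\mathrm{Path}(z).$$

By Theorem 3, an accepted tree gives one solution of $\Phi$ for each class, and the sum of these solutions satisfies $\Psi$.

Conversely, suppose a sum of $k$ solutions of $\Phi$ satisfies $\Psi$. Order the summands along an accepting path, and assign them the values $1,\dots,k$ in that order. Theorem 3 gives a valid tree with exactly these class vectors, and this tree is accepted.

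Lemma 11 now gives membership in NP. It also gives the size bound, since the number of nodes is the sum of the entries of the total vector $x$. ∎

### Proof of Theorem 1

We recall the definition from [14]. The *profile* of a node records, for its left sibling, parent and right sibling, whether that neighbour is absent, has the same value, or has a different value. An ODTA is a triple $\langle\mathcal T,\mathcal M,\Gamma_0\rangle$ with the following components.

- $\mathcal T$ is a nondeterministic letter-to-letter tree transducer from letters with profiles to an alphabet $\Gamma$. It assigns states to nodes, with a final state at the root. At a node with state $q$ and input $a$, the children's states must form a word in a regular language $\delta(q,a)$, and the output must be one allowed for $(q,a)$.
- $\mathcal M$ is an NFA over $2^\Gamma$.
- $\Gamma_0$ is a subset of $\Gamma$.

A tree is accepted if, for some output of $\mathcal T$, no class contains a letter of $\Gamma_0$ twice, and $\mathcal M$ accepts the sequence of the classes' sets of output letters, in increasing order of value. As usual, the languages $\delta(q,a)$ are given by NFAs, and NFAs are given by lists of transitions.

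*Upper bound.* Make the state sets of the NFAs for the $\delta(q,a)$ disjoint. Label each node with its input letter, profile, state and an allowed output. Unless it is the root, also label it with the NFA transition that reads its state. A local system of polynomial size checks this labelling:

- $V_=$ and $V_{\ne}$ check that a child's transition belongs to the NFA of its parent.
- $H_=$ and $H_{\ne}$ check that consecutive transitions fit together.
- $\mathit{First}$ and $\mathit{Last}$ check the initial and final NFA states.
- $\mathit{Leaf}$ checks that $\varepsilon\in\delta(q,a)$, and $\mathit{Root}$ checks that the state is final.
- The same relations and sets check the profiles.

Replace each transition label $U\subseteq\Gamma$ of $\mathcal M$ by a formula stating that exactly the outputs in $U$ occur, and that each output in $\Gamma_0$ occurs at most once. Take $\gamma$ to be true. Theorem 4 gives the upper bound and the size bound.

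*Lower bound.* NP-hardness is noted in [14]. The following proof shows that it holds even for fixed $\Gamma$, $\Gamma_0$ and $\mathcal M$. Take a Subset Sum instance $k_1,\dots,k_m$ with target $k$, all in binary.

With $O(j)$ states, a tree automaton can force a complete binary tree with $2^j$ leaves. So an automaton of polynomial size can describe trees whose root has $m+1$ subtrees, where the $i$-th subtree has either $0$ or $k_i$ nodes labelled $a$, and the last has $k$ nodes labelled $b$. All other nodes are labelled $c$.

Let $\mathcal T$ check this shape and copy the labels. Put $\Gamma_0=\{a,b\}$, and let $\mathcal M$ accept all words over the two letters $\{a,b\}$ and $\{c\}$. A tree of this shape has an accepted assignment of values exactly when it has equally many $a$-nodes and $b$-nodes.

*Weak data automata.* Such an automaton [10] consists of a word transducer, which sees whether the next position has the same value, and constraints on the outputs in each class. The constraints have three forms: a letter occurs at most once; if one letter occurs, then so does some letter of a given set; two given letters do not both occur.

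Take the transitions of the transducer as the labels of a local system with $H_==H_{\ne}=\emptyset$. Put the conjunction of the constraints on the loop of a one-state $\mathcal M$. The empty word is checked separately. Theorem 4 gives membership in NP.

For hardness, take a directed graph with $N$ vertices. Let the transducer accept and copy the words that spell a walk with $N$ vertex occurrences and have all values equal. Require each letter to occur at most once per class. The automaton is non-empty exactly when the graph has a Hamiltonian path. ∎

## 7. Proof of Theorem 2

Satisfiability of $\mathrm{FO}^2$ with unary predicates alone is NExpTime-hard, also over finite structures (see [5]). Every finite structure of this kind expands to a data word. This gives all the lower bounds. Data words are defined among data trees by $\forall x\forall y\,\neg E_\to(x,y)$, so it suffices to prove the upper bound for trees.

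We construct a Presburger ODTA in nondeterministic exponential time, such that the sentence is satisfiable if and only if some constructed automaton is non-empty. Every accepted tree will be a model with additional labels. Theorem 4 then gives both the complexity bound and the size bound. The main constraint is that each label must have only polynomially many bits.

### 7.1 Normal form and near pairs

After adding unary predicates, both $\varphi$ and $\psi$ can be put into Scott normal form in polynomial time [8]. In particular,
$$\varphi=\forall x\forall y\,\chi_0\ \wedge\ \bigwedge_{i=1}^m\forall x\exists y\,\chi_i,$$
with all $\chi_i$ quantifier-free. In this section a *type* specifies a letter and the truth values of all other unary predicates. Let $\Theta$ be the set of types. Its size is at most exponential.

The *position* of $v$ relative to $u$ is one of: self, parent, child, immediate left sibling, immediate right sibling, or *far*. In the first five cases $u$ and $v$ are *near*, which is a symmetric relation. The truth of $\chi_i(u,v)$ depends only on the two types, the position, and whether $u\sim v$.

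> **(N)** At most four nodes are near both of two distinct nodes.

To see this, let $u\ne u'$, with $u'$ at least as deep as $u$. No child of $u'$ is near $u$, and at most four other nodes are near $u'$.

Consequently, if all pairs in $A\times B$ are near, then $\min(|A|,|B|)\le4$.

### 7.2 Names

A *name* is a triple (type, index, mark) in $\Theta\times\{0,\dots,6\}\times\{0,\dots,8|\Theta|\}$.

**Lemma 12.** The nodes of any data tree labelled by types can be given names, extending their types, so that the following hold.

1. Marks are constant on classes, and each non-zero mark belongs to at most one class.
2. A name with a non-zero index occurs at most once in each class.
3. If a class contains a $\tau$-node far from a node $u$, then it contains such a node with a non-zero index.
4. If some $\tau$-node is far from $u$ and has a different value, then some such node has a non-zero mark and a non-zero index.
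5. A type that occurs with mark 0 occurs in at least eight classes.

*Proof.* Fix a class and a type $\tau$. If the class has at most five $\tau$-nodes, select them all. Otherwise select five. By (N), at most one node is near all five. If that node is far from some $\tau$-node of the class, select one such node as well. Give the selected nodes distinct non-zero indices, and give the rest index 0. This ensures properties 2 and 3.

Now fix a type $\tau$. If at most seven classes contain $\tau$, select them all. Otherwise select seven, and fix a $\tau$-node in each. Suppose that these seven classes contain no $\tau$-node that is far from $u$ and has a different value. Then $u$ is near at least six of the seven fixed nodes. Two such nodes $u$ would have five common near nodes, so by (N) there is at most one. If it has a far $\tau$-node with a different value elsewhere, select the class of one such node as well.

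Do this for all $\tau$. Give the selected classes distinct non-zero marks, and give the others mark 0. This ensures properties 1 and 5. Together with property 3, it also ensures property 4. ∎

### 7.3 Expressing $\varphi$

The label of a node $u$ consists of:

- a name and a *leader* bit;
- for each of the parent and the two immediate siblings, either "absent", or that node's name and whether it has the value of $u$;
- for each $1\le i\le m$, a *request*, consisting of a position, a comparison $=$ or $\ne$ of values, and a name, such that $\chi_i(u,v)$ holds for any $v$ that fits the request;
- two subsets $I(u)$ and $J(u)$ of $\{1,\dots,m\}$.

A label has polynomially many bits. The local system checks the following.

- **(L1)** The records about neighbours are correct, and $\chi_0$ holds for all ordered near pairs.
- **(L2)** Each request with position self, parent or sibling is met by that node.
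- **(L3)** For a non-root $v$, the set $I(v)$ consists of those child requests of its parent that $v$ fits. The set $J(v)$ is the union of $I$ over $v$ and its earlier siblings. At a last child, $J$ contains all child requests of the parent. Leaves have no child requests.
- **(L4)** If $u$ has a request $(\text{far},=,\nu)$, then no node near $u$ with the same value has name $\nu$. If $u$ has a request $(\text{far},\ne,\nu)$, then no node near $u$ has name $\nu$, and the mark in $\nu$ differs from the mark of $u$.

Each of these is checked on single labels, on parent–child pairs, on pairs of consecutive siblings, or by the four distinguished subsets.

Call $(\sigma,\tau,\bowtie)$ *forbidden* if $\chi_0$ fails for far pairs with types $\sigma,\tau$ and value comparison $\bowtie$. We exclude such pairs by counting.

Charge each ordered near pair to one of its nodes: a pair $(u,u)$ to $u$, a parent–child pair to the child, and a sibling pair to the right sibling. A node's label determines the types and comparisons of all pairs charged to it. So the number of ordered near pairs with data $(\sigma,\tau,\bowtie)$ is a linear function $\ell^{\bowtie}_{\sigma\tau}$ of the label counts. Applied to a class vector, $\ell^{=}_{\sigma\tau}$ counts those pairs inside the class.

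Let $\theta$ state the following about a class, where $n_\sigma$ is its number of $\sigma$-nodes.

- **(C1)** All its nodes have the same mark, and exactly one is a leader.
- **(C2)** If it contains a request $(\text{far},=,\nu)$, then it contains the name $\nu$.
- **(C3)** For each forbidden $(\sigma,\tau,=)$, we have $n_\sigma n_\tau=\ell^=_{\sigma\tau}$.

Let $\gamma$ state the following about the whole tree, where $n_{\sigma,c}$ is the number of $\sigma$-nodes with mark $c$.

- **(G1)** Each non-zero mark has at most one leader.
- **(G2)** If a request $(\text{far},\ne,\nu)$ occurs, then so does the name $\nu$.
- **(G3)** For each forbidden $(\sigma,\tau,\ne)$, we have $n_{\sigma,0}=0$ or $n_{\tau,0}=0$, and
$$\sum_{c\ne c'}n_{\sigma,c}\,n_{\tau,c'}=\ell^{\ne}_{\sigma\tau}.$$

In (C3) and (G3), replace each product $ab$ by a new existentially quantified variable $z$, subject to
$$\bigvee_{k=0}^4\big((a=k\wedge z=kb)\vee(b=k\wedge z=ka)\big).$$
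This condition says that $z=ab$ and $\min(a,b)\le4$. Thus $\theta$ and $\gamma$ are EP formulas of exponential size.

**Claim.** A data tree labelled by types satisfies $\varphi$ if and only if its labelling extends to a valid one in which every class satisfies $\theta$ and the whole tree satisfies $\gamma$.

Suppose such an extension exists. Near requests are met by (L2) and (L3). Far requests with comparison $=$ are met by (C2) and (L4). Far requests with comparison $\ne$ are met by (G2), (L4) and (C1). Hence all the $\forall\exists$ conjuncts hold.

Condition (L1) gives $\chi_0$ on near pairs. For a forbidden $(\sigma,\tau,=)$, condition (C3) says that all pairs with these data are near. For a forbidden $(\sigma,\tau,\ne)$, conditions (C1), (G1) and the first part of (G3) show that a $\sigma$-node and a $\tau$-node have different values exactly when they have different marks. So the equation in (G3) says that all pairs with these data are near. Hence $\chi_0$ holds for all pairs.

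Conversely, suppose $\varphi$ holds. Name the nodes by Lemma 12, and choose one leader in each class. For each node and each $i$, choose a witness and record the corresponding request. By properties 1–4, a far witness with the same value can be chosen with a name that is unique in its class. Likewise, a far witness with a different value can be chosen with a name that is unique in the tree. Fill in the rest of each label as intended. Then (L1)–(L4), (C1), (C2), (G1) and (G2) hold.

Each product in (C3) and (G3) counts a set $A\times B$ of near pairs, so one of its factors is at most 4. In particular, (C3) holds.

Finally, let $(\sigma,\tau,\ne)$ be forbidden, and suppose both types occur with mark 0. By property 5, there are two distinct $\sigma$-nodes, and at least six $\tau$-nodes outside their classes. All six are near both $\sigma$-nodes, contradicting (N). So the first part of (G3) holds. Its sum then counts all $(\sigma,\tau)$-pairs with different values, and all of these are near. This proves (G3) and the claim.

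### 7.4 Expressing $\psi$

Guess a set of at most $2|\Theta|+1$ pairs $(P,U)$ of subsets of $\Theta$. These pairs are the states of $\mathcal M$. The intended meaning is that $P$ is the set of types in the classes already read, and $U$ is the set of types in the unread classes. A state is initial if $P=\emptyset$ and final if $U=\emptyset$.

For each two states $(P,U)$ and $(P',U')$, add a transition from the first to the second. Its formula states the following about a class with type counts $n_\tau$ and set of types $Y=\{\tau:n_\tau>0\}$.

1. The class satisfies $\theta$.
2. $P'=P\cup Y$ and $U=Y\cup U'$.
3. Every node of the class satisfies the conjuncts of $\psi$ as the value of $x$, assuming that the types with smaller values are exactly $P$ and those with larger values are exactly $U'$.

To express item 3, consider a $\sigma$-node $x$ of the class. The possibilities for $y$ are:

- the node $x$ itself;
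- a node with a smaller value, of any type in $P$;
- a node with a larger value, of any type in $U'$;
- another node of the class, of type $\tau$, which exists exactly when $n_\tau\ge1$ for $\tau\ne\sigma$, or $n_\tau\ge2$ for $\tau=\sigma$.

Each possibility determines all atoms of $\psi$. Since $\psi$ is in Scott normal form, item 3 is a Boolean combination of these threshold conditions, of size polynomial in $|\Theta|$ and $|\psi|$.

On an accepting path, item 2 forces $P$ and $U$ to have their intended meanings, by induction from the two ends of the path. So every accepted tree satisfies $\psi$. By the claim, it also satisfies $\varphi$.

Conversely, along the classes of a model the set $P$ only grows and the set $U$ only shrinks. Hence at most $2|\Theta|+1$ pairs occur. If these pairs are guessed, the automaton accepts the model, labelled as in the claim.

The Presburger ODTA has exponential size and is constructed in nondeterministic exponential time. Theorem 4 completes the proof of Theorem 2. ∎

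## References

1. M. Bojańczyk, A. Muscholl, T. Schwentick, L. Segoufin. Two-variable logic on data trees and XML reasoning. *J. ACM* 56(3), 2009. Conference version, with C. David, in PODS 2006.
2. C. David, L. Libkin, T. Tan. On the satisfiability of two-variable logic over data words. LPAR 2010.
3. F. Eisenbrand, G. Shmonin. Carathéodory bounds for integer cones. *Oper. Res. Lett.* 34(5), 2006.
4. J. Esparza. Petri nets, commutative context-free grammars, and basic parallel processes. *Fundam. Inform.* 31(1), 1997.
5. K. Etessami, M. Y. Vardi, T. Wilke. First-order logic with two variables and unary temporal logic. *Inf. Comput.* 179(2), 2002.
6. P. Frankl. An extremal problem for two families of sets. *European J. Combin.* 3, 1982.
7. J. von zur Gathen, M. Sieveking. A bound on solutions of linear integer equalities and inequalities. *Proc. Amer. Math. Soc.* 72, 1978.
8. E. Grädel, P. G. Kolaitis, M. Y. Vardi. On the decision problem for two-variable first-order logic. *Bull. Symbolic Logic* 3(1), 1997.
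9. P. Hofman, M. Juzepczuk, S. Lasota, M. Pattathurajan. Parikh's theorem for infinite alphabets. LICS 2021. arXiv:2104.12018.
10. A. Kara, T. Schwentick, T. Tan. Feasible automata for two-variable logic with successor on data words. LATA 2012. arXiv:1110.1221.
11. M. Niewerth, T. Schwentick. Two-variable logic and key constraints on data words. ICDT 2011.
12. R. Piskac, V. Kuncak. Linear arithmetic with stars. CAV 2008.
13. L. Pottier. Minimal solutions of linear Diophantine systems: bounds and algorithms. RTA 1991.
14. T. Tan. Extending two-variable logic on data trees with order on data values and its automata. *ACM Trans. Comput. Log.* 15(1), 2014. arXiv:1212.3251.
15. K. N. Verma, H. Seidl, T. Schwentick. On the complexity of equational Horn clauses. CADE 2005.
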